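# Tight Error Bounds for Sourcewise Spanners by an Iterated Unlayered Product

Claude

*Autonomous unpublished manuscript*

## Abstract

A *sourcewise spanner* of an $n$-node graph is a subgraph that keeps, up to additive error, the distances from each of $\sigma$ sources to all nodes. The union of BFS trees is exact and has at most $\sigma n$ edges. We prove two results on how much can be saved by allowing error.

- For every fixed $1/2<\gamma<1$, the optimal error of sourcewise spanners with $n\sigma^{\gamma}$ edges is $\Theta(\log n/\log\sigma)$, for $\sigma$ between a large constant and a small power of $n$. So the logarithmic error in the construction of Cygan, Grandoni, and Kavitha [STACS '13] cannot be replaced by any constant. When $\sigma\le 2^{(\log n)^{0.49}}$, constant error does not improve on BFS trees by more than a constant factor.
- For a single source and a single edge failure, the size exponent attainable with large constant error is $5/4$. For error $+\beta$ with $\beta\ge4$, Parter and Peleg [SODA '14] gave an upper bound of $O(n^{4/3})$ and a lower bound whose exponent tends to $1$ as $\beta$ grows.

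The first result builds on the unlayered obstacle product of Bodwin and Hoppenworth [FOCS '22]. We iterate their idea of joining lattice graphs direction by direction and analyzing the result with a potential function. The iteration amplifies error while keeping almost all the density of an exact distance preserver lower bound.

## 1 Introduction

A network often has a few distinguished nodes, such as servers or depots, that need short routes to every other node. Storing a BFS tree for each of them is exact, but its cost grows linearly with their number. One may hope that the trees can share most of their edges if routes are allowed to be slightly longer. All graphs in this paper are undirected and unweighted, and logarithms are base 2.

**Definition 1 (Sourcewise Spanners [CE06, CGK13]).** Let $G=(V,E)$ be a graph and $S\subseteq V$ a set of $\sigma$ sources. A subgraph $H$ is a *$+\beta$ sourcewise spanner* if $\mathrm{dist}_H(s,v)\le \mathrm{dist}_G(s,v)+\beta$ for all $s\in S$ and $v\in V$.

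If only distances *within* $S$ matter, then error $+2$ is possible with $O(n\sqrt\sigma)$ edges [Pet09, CGK13]. For sourcewise spanners, Cygan, Grandoni, and Kavitha approached this size by letting the error grow.

**Theorem 1 ([CGK13]).** *For every integer $k\ge1$ there is a $+2k$ sourcewise spanner with $O\big(n^{1+1/(2k+1)}(k\sigma)^{k/(2k+1)}\big)$ edges. In particular, error $O(\log n)$ is possible with $O(n\sqrt{\sigma\log n})$ edges.*

Later work improved the bounds for constant error. There are spanners with $\widetilde O(n^{5/4}\sigma^{1/4})$, $\widetilde O(n^{11/9}\sigma^{2/9})$, and $\widetilde O(n^{6/5}\sigma^{1/5})$ edges for errors $+2$, $+4$, and $+6$ [KV15, Kav17]; see also [Par14]. The recent pairwise $+2$ spanners of [CCTY26] give $O(n^{13/10}\sigma^{2/5})$. Each of these bounds contains an extra power of $n$, so none of them beats BFS trees when $\sigma=n^{o(1)}$.

The known lower bounds do not explain this. Parter [Par14] proved that error $+(2k-1)$ requires $\Omega(n\sigma^{1/k}/k)$ edges. Gluing copies of the graphs of Abboud and Bodwin [AB17] along their sources gives $n\sigma^{1/2-o(1)}$ for constant error and $\sigma\le n^{2/3}$. We know of no earlier lower bound above $n\sqrt\sigma$ for error $+2$ or more. This leaves a basic question:

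> *Does some constant error always allow sourcewise spanners with $O(n\sqrt\sigma)$ edges, or even $O(n\sigma^{0.99})$ edges? If not, how much error is needed?*

### 1.1 New Bounds

We answer the first part negatively and determine the necessary error up to a constant factor.

**Theorem 2 (First Main Result).** *Fix $1/2<\gamma<1$. There are constants $\sigma_0,c>0$ such that the following holds for $\sigma_0\le\sigma\le n^c$. The least $\beta$ for which every $n$-node graph with $\sigma$ sources has a $+\beta$ sourcewise spanner with at most $n\sigma^\gamma$ edges is*
$$\beta=\Theta(\log n/\log\sigma).$$

Our main contribution is the lower bound. For $\sigma$ at least a suitable power of $\log n$, the upper bound already follows from Theorem 1. We give a short construction that covers smaller $\sigma$ as well.

At a small cost in the error, the lower bound reaches the full size of the BFS trees.

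**Theorem 3.** *There is an absolute constant $c>0$ such that, whenever $\sigma\ge4$ and*
$$1\le\beta\le \frac{c\log n}{\log^2\sigma\,\log\log\sigma},$$
*some $n$-node graph with $\sigma$ sources has no $+\beta$ sourcewise spanner with at most $\sigma n/64$ edges.*

Our second result concerns a closely related object.

**Definition 2 (Fault-Tolerant BFS Structures [PP14]).** For a graph $G$ with source $s$, a subgraph $H$ is a *$+\beta$ FT-BFS structure* if $\mathrm{dist}_{H-e}(s,v)\le\mathrm{dist}_{G-e}(s,v)+\beta$ for every edge $e$ and node $v$.

For $\beta=0$ the optimal size is $\Theta(n^{3/2})$ [PP13]. Parter and Peleg [PP14] gave $+4$ structures with $O(n^{4/3})$ edges. They also proved a lower bound of $\Omega(n^{5/4})$ for error $+3$, and of $\Omega(n^{1+\varepsilon(\beta)})$ in general, where $\varepsilon(\beta)\to0$ as $\beta$ grows. This left the limiting exponent anywhere in $[1,4/3]$.

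**Theorem 4 (Second Main Result).** *Fix $0<\varepsilon<1$.*

- *(Upper Bound) Every $n$-node graph has, for every source, a $+(4/\varepsilon+2)$ FT-BFS structure with $O(n^{5/4+\varepsilon})$ edges.*
- *(Lower Bound) For some $\delta>0$ and infinitely many $n$, there is an $n$-node graph with a source for which every $+n^\delta$ FT-BFS structure has $\Omega(n^{5/4-\varepsilon})$ edges.*

Here the new work is mainly in the upper bound. The lower bound combines constructions from [AB17] and [PP13].

## 2 Technical Overview and Comparison to Prior Work

### 2.1 The Obstacle Product and the $n\sqrt\sigma$ Barrier

The obstacle product [AB16, AB17] begins with an outer graph that has many unique shortest paths. It subdivides the outer edges and replaces the outer nodes by inner graphs. A spanner path must then pay for leaving its outer route, or pay for each damaged inner graph on that route.

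In the sourcewise application, the inner graphs are bicliques and each source needs one edge of each biclique. A biclique with $\sigma$ edges has about $\sqrt\sigma$ nodes, which limits the size to $n\sqrt\sigma$. To approach $n\sigma$, every source must need its own edge at a large fraction of all *nodes*.

Bodwin and Hoppenworth [BH22] introduced a product of *unlayered* lattice graphs for the all-pairs problem; see [BHVWX24] for a refinement. They attach paths according to their directions, split an arbitrary path into moves, and use a potential function to charge each move a nonnegative amount. We borrow all three ideas.

### 2.2 Improvements in Our Work: Iterating the Product

Our building block, a *sheet*, is a lattice graph in the style of Coppersmith and Elkin [CE06]. Each source owns one direction and many parallel paths in that direction, which we call *lanes*.

It is essential that a source reaches the starts of its lanes at different distances. If these distances were equal, a path could change lanes at no cost. We make them follow a linear function that depends on the direction. Each source then sees its own tilted distance layers, and no single layering serves them all.

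One sheet gives only a constant error, because a spanner can keep one lane in a hundred and reach the other lanes by short sideways steps. Placing sheets in series does not help, because the spanner can keep the same lanes in each sheet. We therefore arrange the sheets in a tree, and feed each bundle of $W$ neighboring lanes from a *single* lane of the parent sheet. A short sideways step can then avoid a damaged lane, but it usually cannot avoid the damaged parent of that lane.

Each level has $W$ times fewer lanes than the level below. We make its lanes $W$ times longer, so that all levels have equally many edges. With $W=\mathrm{poly}(\sigma)$ there is room for $\Theta(\log n/\log\sigma)$ levels, and each contributes a constant amount of error on average.

| Lower bound on size | Error | Source |
|---|---|---|
| $\Omega(n\sigma^{1/k}/k)$ | $2k-1$ | [Par14] |
| $n\sigma^{1/2-o(1)}$ | any constant | via [AB17] |
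| $n\sigma^{1-\varepsilon}$ | $c\,\varepsilon\log n/\log\sigma$ | this paper |
| $\Omega(n\sigma)$ | $c\log n/(\log^2\sigma\log\log\sigma)$ | this paper |

### 2.3 Future Directions

**The endpoint $\gamma=1/2$.** With $O(n\sqrt\sigma)$ edges, our bounds place the optimal error between $\Omega(\log n/\log\sigma)$ and $O(\log n)$.

**Exact constants.** Theorems 2 and 4 do not determine the optimal size for a particular error such as $+4$. In Theorem 4 it is also open whether one fixed error permits $O(n^{5/4})$ edges.

## 3 Construction Framework

We write $[x]=\{0,\dots,x-1\}$ and use $\|\cdot\|$ for the maximum norm. Floors of vectors are taken coordinatewise.

**Definition 3 (Separated Set).** Let $D\ge2$ and $q,m\ge1$ be integers. A set $\Theta\subseteq\{0,\dots,q\}^D$ is *$m$-separated* if, for some $\rho\ge1$, all distinct $\theta,a\in\Theta$ satisfy
$$\langle\theta,\theta\rangle=\rho\qquad\text{and}\qquad\langle\theta,a\rangle\le(1-1/m)\rho .$$

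The entries of $\theta$ are nonnegative integers, so their sum is at most $\rho$. Hence
$$|\langle\theta,w\rangle|\le\rho\|w\|\quad\text{for all }w. \tag{1}$$

Theorems 2 and 3 will follow from the next statement.

**Theorem 5 (Main Technical Theorem).** *Let $\Theta\subseteq\{0,\dots,q\}^D$ be $m$-separated with $|\Theta|=\sigma\ge2$. Let $k\ge1$ be an integer and let $n\ge(8Dmq)^{5kD^2}$. There is an $n$-node graph with $\sigma$ sources in which every sourcewise spanner with at most $\sigma n/(32m)$ edges has error at least $k/8$.*

We use the parameters
$$\lambda=mq,\qquad B=8D\lambda,\qquad W=B^D,\qquad M=kB,\qquad R=4mM.$$
There are levels $0,\dots,k$. Their lane lengths $L_j$ and starting times $t_j$ are
$$L_0=1,\quad t_0=0,\qquad L_j=\sigma RW^{k-j},\quad t_j=t_{j-1}+L_{j-1}+R\qquad(1\le j\le k).$$
Put $t^*=t_k+L_k$.

A vector of $\Theta$ is determined by its first $D-1$ coordinates, so $\sigma\le(q+1)^{D-1}$. Also $B\ge8(q+1)$, $kR\le L_1$, and $\sum_{j\ge1}L_j\le\frac32L_1$. It follows that
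$$8\sigma B\le W\qquad\text{and}\qquad t^*\le3L_1. \tag{2}$$

### 3.1 Base Graph

**Indices.** A *column* is a set $k(B+\lambda)x+[M]^D$ with $x\in[L_1/k]^D$. Here $L_1/k$ is an integer because $k$ divides $R$. Points in different columns are at distance more than $k\lambda$. Let $Z$ be the union of the columns, so $|Z|=(BL_1)^D$. For $z\in Z$, let $\bar z\in[M]^D$ be its offset within its column.

**Lanes.** For $\theta\in\Theta$ and $z\in Z$, define
$$g_\theta(z)=\left\lfloor\frac{\langle\theta,z\rangle}{\rho}\right\rfloor,\qquad r_\theta(z)=\left\lfloor m\left(\frac{\langle\theta,z\rangle}{\rho}-g_\theta(z)\right)\right\rfloor\in[m].$$
The level-$j$ *lane* $(\theta,z)$ is the path through the nodes
$$\big(r_\theta(z),\ t,\ z+t\theta\big),\qquad t=t_j,\dots,t_j+L_j .$$
We call $\theta$ its *direction* and $z$ its *index*. A level-$j$ *sheet* is the union of these lanes over all $\theta$ and $z$. Sorting by the residue of an inner product follows the induced matching construction of [FLN+02].

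**Lemma 1 (Properties of a Sheet).** *The $\sigma|Z|$ lanes of a level-$j$ sheet are edge-disjoint. The sheet has at most $4mL_j|Z|$ nodes.*

*Proof.* An edge from $(r,t,y)$ to $(r,t+1,y')$ determines $\theta=y'-y$ and $z=y-t\theta$, so it lies on one lane.

Every coordinate of every $y$ is nonnegative and less than
$$(B+\lambda)L_1+qt^*\le(B+4\lambda)L_1=\left(1+\tfrac1{2D}\right)BL_1 .$$
So $y$ takes at most $e^{1/2}|Z|\le2|Z|$ values. There are $m$ values of $r$ and $L_j+1\le2L_j$ values of $t$. ∎

### 3.2 Composing the Final Graph

Let $N=\sigma RW^k|Z|$, let $n_0=8mkN$, and let $\nu=\lfloor n/n_0\rfloor$.

**Trees of sheets.** Take $\nu$ complete $W$-ary trees of depth $k$, with the children of each vertex labeled by $c\in[B]^D$. Replace each vertex of depth $j$ by its own copy of the level-$j$ sheet.

**Alignment step.** For $c\in[B]^D$ and $z\in Z$, define
$$\phi_c(z)=(z-\bar z)+kc+\lfloor\bar z/B\rfloor .$$
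This point lies in the same column as $z$. The *parent* of lane $(\theta,z)$ in a child sheet labeled $c$ is the lane $(\theta,\phi_c(z))$ of the parent sheet.

Every offset in $[M]^D$ can be written uniquely as $kc+f$ with $c\in[B]^D$ and $f\in[k]^D$. So every lane above level $k$ has exactly $W$ children. They lie in the child sheet $c$ and have offsets $Bf+\mu$, one for each $\mu\in[B]^D$.

**Connectors.** Suppose lane $(\theta,z)$ has parent $(\theta,z')$. Join the last node of the parent to the first node of the child by a new path of length
$$R+g_\theta(z)-g_\theta(z').$$
We call this path a *$\theta$-connector*. By (1), its length lies in $[R-M,R+M]$.

**Sources.** Let $A=4BL_1$. For each $\theta$, add a source $s_\theta$. Join it to the first node of every level-0 lane $(\theta,z)$, in every tree, by a new *source path* of length $A+g_\theta(z)$. By (1) we have $0\le g_\theta(z)\le2BL_1$.

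Finally, add isolated nodes until there are $n$ nodes. Call the result $G$.

**Lemma 2 (Properties of the Final Graph).** *We have $\nu\ge1$, and there are at most $n$ nodes before padding. For each $1\le j\le k$, the level-$j$ lanes contain exactly $\nu\sigma N$ edges. Moreover,*
$$\frac{\sigma n}{32m}\le\frac{\nu\sigma kN}{2}.$$

*Proof.* We have $\sigma\le W$, $k\le W^{k-1}$, and $R\le B^2k\le Wk$. Thus $L_1\le W^{2k}$. Since $N=W^2L_1^{D+1}$ and $8mk\le W^k$,
$$n_0\le W^{2+3k+2kD}\le W^{5kD}\le n.$$
So $\nu\ge1$. Then $n\le2\nu n_0$, which gives the displayed inequality.

Now consider one tree. For $j\ge1$ we have $W^jL_j|Z|=N$. So level $j$ has $\sigma N$ lane edges and at most $4mN$ sheet nodes. The connectors entering level $j$ have at most $\sigma W^j|Z|\cdot2R\le2N$ internal nodes. The root sheet has at most $4m|Z|\le mN$ nodes. The sources and source paths contribute at most $6\sigma BL_1|Z|=6\sigma BN/W\le N$ nodes, by (2). The total is at most $(4mk+2k+m+1)N\le n_0$. ∎

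## 4 Analysis Framework

Fix a level-$k$ lane $(\theta,z_k)$ and let $v$ be its last node. Let $(\theta,z_j)$ be its ancestor on level $j$. The *canonical path* $\pi^*$ from $s_\theta$ to $v$ follows these lanes and the connectors between them. The terms $g_\theta(z_j)$ telescope, so
$$\mathrm{dist}_G(s_\theta,v)\le|\pi^*|=A+g_\theta(z_k)+t^*\le7BL_1. \tag{3}$$

We compare other paths with $\pi^*$ using the following potential on sheet nodes:
$$\Phi(r,t,y)=\frac{\langle\theta,y\rangle}{\rho}-\frac rm .$$
At the node with time $t$ on any lane $(\theta,z)$, the definition of $r_\theta(z)$ gives
$$\lfloor\Phi\rfloor=t+g_\theta(z)\qquad\text{and}\qquad0\le\Phi-\lfloor\Phi\rfloor<1/m. \tag{4}$$

**Definition 4 (Moves).** A *move* traverses one sheet edge or one entire connector. There are three kinds.

- A *sheet move* traverses a sheet edge in either direction.
- An *aligned move* traverses a $\theta$-connector from parent to child.
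- A *stray move* is any other traversal of a connector.

The *move difference* $\Delta$ of a move from $u$ to $w$ is its length minus $\big(\lfloor\Phi(w)\rfloor-\lfloor\Phi(u)\rfloor\big)$.

**Lemma 3.** *Sheet moves have $\Delta\ge0$, aligned moves have $\Delta=0$, and stray moves have $\Delta\ge k$.*

*Proof.* A sheet edge of direction $a$ changes $\Phi$ by $\pm\langle\theta,a\rangle/\rho\in[-1,1]$. It therefore changes $\lfloor\Phi\rfloor$ by at most 1. The claim for aligned moves follows from (4) and the choice of connector lengths.

Consider an $a$-connector from a lane with index $z'$ to a lane with index $z$. From parent to child, $y$ changes by $Ra+(z-z')$, where $\|z-z'\|\le M-1$. The term $r/m$ changes by less than 1. By (1), the change in $\lfloor\Phi\rfloor$ is within $M+1$ of $R\langle\theta,a\rangle/\rho$.

If $a\ne\theta$, a traversal from parent to child therefore has
$$\Delta\ge(R-M)-(1-1/m)R-(M+1)=2M-1.$$
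For any $a$ we have $\langle\theta,a\rangle\ge0$. So a traversal from child to parent has $\Delta\ge(R-M)-(M+1)\ge2M-1$. Finally, $2M-1\ge k$. ∎

**Lemma 4 (Path Decomposition).** *Let $\pi$ be a simple $s_\theta$–$v$ path with $|\pi|<|\pi^*|+k$. Then $\pi$ consists of one source path followed by subpaths $\pi_0,\dots,\pi_k$, joined by aligned moves. The subpath $\pi_j$ lies in the level-$j$ sheet used by $\pi^*$. It runs from the first node of some lane $(\theta,x_j)$ to the last node of some lane $(\theta,x_j')$, and $x'_k=z_k$.*

*If $e_j$ is the sum of the move differences in $\pi_j$, then*
$$e_j\ge0\qquad\text{and}\qquad\sum_{j=0}^k e_j=|\pi|-|\pi^*|.$$

*Proof.* A path that visits a second source contains three source paths. Its length is at least $3A=12BL_1\ge|\pi^*|+k$, by (3). So $\pi$ consists of one source path followed by moves.

By (4), the source path has length $A+\lfloor\Phi(u)\rfloor$, where $u$ is its last node. Likewise $|\pi^*|=A+\lfloor\Phi(v)\rfloor$. The move differences of $\pi$ therefore sum to $|\pi|-|\pi^*|<k$.

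By Lemma 3, $\pi$ has no stray move. So it only descends in its tree of sheets, and it must pass through exactly the ancestors of the sheet containing $v$. Aligned moves contribute zero, which gives the formula for the sum. ∎

## 5 Specifying the Construction

We use two separated sets. The first is Behrend's sphere [Beh46].

**Lemma 5.** *Fix $0<\varepsilon<1$. For all sufficiently large $\sigma$, there is an $m$-separated set of size $\sigma$ with $32m\le\sigma^\varepsilon$ and $(8Dmq)^{5D^2}\le\sigma^{200/\varepsilon}$.*

*Proof.* Let $D=\lceil4/\varepsilon\rceil+2\ge7$, let $q=\lceil(D\sigma)^{1/(D-2)}\rceil$, and let $m=Dq^2$. The vectors of $\{1,\dots,q\}^D$ have at most $Dq^2$ different squared Euclidean lengths. So at least $q^{D-2}/D\ge\sigma$ of them share a value $\rho\le m$. Keep $\sigma$ of these. The inner product of two distinct ones is an integer below $\rho$, so it is at most $(1-1/m)\rho$.

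We have $m=O_\varepsilon(\sigma^{\varepsilon/2})$, which gives the first inequality. For large $\sigma$ we also have $8Dmq=8D^2q^3\le\sigma^{4/(D-2)}$. The second inequality follows from $20D^2/(D-2)\le28D\le200/\varepsilon$. ∎

**Lemma 6.** *For every $\sigma\ge2$ there is a 2-separated set of size $\sigma$ with $q=1$ and $D=O(\log\sigma)$.*

*Proof.* Let $\rho=\lceil16\ln\sigma\rceil$. Choose $\sigma$ independent random words of length $\rho$ over four letters. By Hoeffding's inequality, two words agree in more than $\rho/2$ positions with probability at most $e^{-\rho/8}\le\sigma^{-2}$. So in some outcome no pair does. Replace each letter by the corresponding unit vector of $\mathbb Z^4$. The resulting vectors are 2-separated, with $D=4\rho$. ∎

## 6 Completing the Analysis

Fix a subgraph $H\subseteq G$. Call a lane *broken* if at least one of its edges is missing from $H$. In Sections 6.1 and 6.2, $\pi$ is a path in $H$ that satisfies the hypothesis of Lemma 4.

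### 6.1 The Cost of Changing Lanes

**Lemma 7.** *For every $j$ we have $\|x_j-x_j'\|\le\lambda e_j$. If $e_j=0$, then $\pi_j$ is exactly the lane $(\theta,x_j')$.*

*Proof.* Call a step of $\pi_j$ *straight* if it follows an edge of direction $\theta$ forward in time. Let $b$ be the number of other steps. A straight step increases $\Phi$ by 1. Any other step increases it by at most $1-1/m$. So $\Phi$ increases by at most $|\pi_j|-b/m$ along $\pi_j$.

Both endpoints of $\pi_j$ lie on lanes of direction $\theta$. By (4), $\lfloor\Phi\rfloor$ increases by strictly less than $|\pi_j|-b/m+1/m$. Hence $e_j>(b-1)/m$. Since $b$ and $me_j$ are integers, $b\le me_j$. In particular, if $e_j=0$ then every step is straight.

The vector $y-t\theta$ equals $x_j$ at the start of $\pi_j$ and $x_j'$ at its end. A step in direction $a$ changes this vector by $\pm(a-\theta)$. That change is zero for straight steps and has norm at most $q$ otherwise. Thus $\|x_j-x_j'\|\le bq\le\lambda e_j$. ∎

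### 6.2 Amortizing Over the Levels

Call an index $z$ *central* if every coordinate of $\bar z$, reduced modulo $B$, lies in $[2\lambda,B-2\lambda)$.

**Lemma 8 (Contraction).** *Let $x,z$ lie in the same column, with $\|x-z\|\le\lambda h$ for an integer $h\ge0$. Put $\delta=\|\phi_c(x)-\phi_c(z)\|$. Then $\delta\le h$. If $z$ is central, then $2\delta\le h$.*

*Proof.* We have $\delta=\big\|\lfloor\bar x/B\rfloor-\lfloor\bar z/B\rfloor\big\|\le\lceil\lambda h/B\rceil\le h$.

Suppose $z$ is central and $\delta\ge1$. In a coordinate attaining $\delta$, the points $x$ and $z$ differ by at least $(\delta-1)B+2\lambda\ge2\lambda\delta$. Hence $2\delta\le h$. ∎

Call a level $j\in\{1,\dots,k\}$ *bad* if both of the following hold:

1. the level-$j$ lane of $\pi^*$ is broken;
2. either $j=k$ or $z_{j+1}$ is central.

Let $J$ be the set of bad levels. It depends on $H$ and $\pi^*$, but not on $\pi$.

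**Lemma 9.** $|\pi|-|\pi^*|\ge|J|/2$.

*Proof.* Each $e_j$ is less than $k$. By Lemma 7, $x_j$ and $x_j'$ lie in the same column. The maps $\phi_c$ preserve columns and $x_k'=z_k$. So all the indices $x_j,x_j',z_j$ lie in one column.

Let $\delta_j=\|x_j'-z_j\|$, so that $\delta_k=0$. For $j\ge1$, Lemma 7 gives
$$\|x_j-z_j\|\le\delta_j+\lambda e_j\le\lambda(\delta_j+e_j).$$
If $c$ is the label of the level-$j$ sheet, then $x'_{j-1}=\phi_c(x_j)$ and $z_{j-1}=\phi_c(z_j)$. Lemma 8 now yields
$$\delta_{j-1}+\mathbf 1[z_j\text{ is central}]\cdot\delta_{j-1}\le\delta_j+e_j .$$
Sum this over $j=1,\dots,k$ and use $\delta_k=0\le\delta_0$. We obtain
$$\sum_{j\in J}\delta_j\le\sum_{j=0}^ke_j.$$

If $\delta_j=e_j=0$, then Lemma 7 shows that $\pi_j$ is the entire lane $(\theta,z_j)$, so that lane is not broken. Hence $\delta_j+e_j\ge1$ for every $j\in J$. It follows that
$$|J|\le\sum_{j\in J}(\delta_j+e_j)\le2\sum_{j=0}^k e_j=2\big(|\pi|-|\pi^*|\big).\qquad∎$$

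### 6.3 Finishing the Lower Bound

**Proof of Theorem 5.** Let $H$ have at most $\sigma n/(32m)$ edges. Let $b_j$ be the fraction of level-$j$ lanes that are broken. The unbroken lanes of level $j\ge1$ contribute $(1-b_j)\nu\sigma N$ edges to $H$. By Lemma 2,
$$\sum_{j=1}^kb_j\ge k/2.$$

Choose a level-$k$ lane uniformly from all trees, sheets, directions, and indices. Every lane above level $k$ has $W$ children, so the level-$j$ ancestor of the chosen lane is uniform among level-$j$ lanes.

Conditioned on that ancestor, for $j<k$ the residue $\bar z_{j+1}\bmod B$ is uniform in $[B]^D$. So $z_{j+1}$ is central with conditional probability
$$(1-4\lambda/B)^D=\left(1-\tfrac1{2D}\right)^D\ge\tfrac12 .$$
Therefore $\mathbb E|J|\ge\frac12\sum_{j=1}^k b_j\ge k/4$.

Fix a lane with $|J|\ge k/4$, and let $\theta$, $v$, and $\pi^*$ be as in Section 4. A simple $s_\theta$–$v$ path in $H$ either has length at least $|\pi^*|+k$ or is subject to Lemma 9. In both cases its length is at least $|\pi^*|+k/8\ge\mathrm{dist}_G(s_\theta,v)+k/8$. ∎

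**Proof of the lower bound in Theorem 2.** Apply Theorem 5 to the set from Lemma 5 with $\varepsilon=1-\gamma$, and take
$$k=\left\lfloor\frac{\varepsilon\log n}{200\log\sigma}\right\rfloor .$$
This is at least 1 when $\sigma\le n^{\varepsilon/200}$. Since $n\sigma^\gamma\le\sigma n/(32m)$, every spanner with at most $n\sigma^\gamma$ edges has error at least $k/8=\Omega(\varepsilon\log n/\log\sigma)$. ∎

**Proof of Theorem 3.** Apply Theorem 5 to the set from Lemma 6, with $k=8\lfloor\beta\rfloor+1$. The requirement on $n$ is
$$\log n\ge5kD^2\log(16D).$$
The right side is $O(\beta\log^2\sigma\log\log\sigma)$, so the requirement holds for small enough $c$. Every spanner with at most $\sigma n/64$ edges then has error greater than $\lfloor\beta\rfloor$. The error is an integer or infinite, so it exceeds $\beta$. ∎

## 7 A Matching Upper Bound

We use a standard clustering with an integer parameter $d$; see [BKMP10]. While some node $c$ has at least $d$ unclustered neighbors, make those neighbors a *cluster* with *center* $c$, and keep their edges to $c$. At the end, keep every edge that has an unclustered endpoint. This gives at most $n/d$ disjoint clusters and a subgraph $H_0$ with $O(nd)$ edges.

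The next lemma merges routes by a rule similar to union by rank.

**Lemma 10 (Merging).** *Let $K\ge2$ be an integer and let $X$ be a set of at most $n$ nodes. Suppose nodes have integer heights, and each $v\in X$ has a parent $p(v)$, possibly outside $X$, whose height is one less. Suppose $X$ is partitioned into groups, each consisting of nodes of equal height.*

*Then one can choose at most $K$ leaders in each group, and assign each $v\in X$ a leader $\ell(v)$ in its group, with the following properties. Each leader is assigned to itself. Starting at any node of $X$ and iterating $v\mapsto p(\ell(v))$ until it leaves $X$, one meets at most $\log_Kn$ non-leaders of $X$.*

*Proof.* Process the groups in decreasing order of height. We give each node a rank $\alpha$ and each leader a rank $\omega$. Let $\alpha(v)$ be the maximum of $\omega(u)$ over leaders $u$ with $p(u)=v$, or $0$ if there is no such leader. Let $r$ be the largest value of $\alpha$ in the current group.

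- If fewer than $K$ nodes attain $r$, make them the leaders and give them $\omega=r$. Assign the other nodes to any one of them.
- Otherwise, choose one leader, give it $\omega=r+1$, and assign the whole group to it.

We claim that at least $K^{\alpha(v)}$ starting nodes have a sequence that visits $v$. We also claim that at least $K^{\omega(u)}$ starting nodes have a sequence that visits a node assigned to the leader $u$. Both claims follow by induction in the processing order. For the second case above, note that a sequence visits at most one node of each height, so the $K$ counts add. Thus all ranks are at most $\log_Kn$.

Along a sequence we have $\alpha(v)\le\omega(\ell(v))$, strictly so if $v$ is not a leader. We also have $\omega(\ell(v))\le\alpha(p(\ell(v)))$ as long as the sequence remains in $X$. The bound follows. ∎

**Theorem 6.** *For every integer $K\ge2$, every $n$-node graph with $\sigma$ sources has a $+2\log_Kn$ sourcewise spanner with $O(n\sqrt{\sigma K})$ edges.*

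*Proof.* Start with $H_0$ for $d=\lceil\sqrt{\sigma K}\rceil$. For each source $s$, apply Lemma 10 to the other nodes of its component. Heights are distances from $s$, and parents come from a BFS tree. Each unclustered node is its own group. The other nodes are grouped by cluster and height. Add the parent edge of every leader.

The parent edges of unclustered nodes are already in $H_0$. Each cluster meets at most three heights. So each source adds at most $3Kn/d$ edges, and the total size is $O(nd+\sigma Kn/d)=O(n\sqrt{\sigma K})$.

A non-leader reaches its leader in two steps through the center of their cluster. Following the sequence from any node $v$ therefore gives a walk to $s$ of length at most $\mathrm{dist}_G(s,v)+2\log_Kn$. ∎

Now take $K=\lceil\sigma^{\gamma-1/2}\rceil$. For large $\sigma$ the size is at most $n\sigma^\gamma$, and the error is at most $\frac{2}{\gamma-1/2}\cdot\frac{\log n}{\log\sigma}$. This completes the proof of Theorem 2.

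## 8 One Source and One Failure

### 8.1 The Upper Bound

We separate nearby failures from distant ones using sampled landmarks, as in work on replacement paths [RZ12, BGPV17]. Distant failures are handled by Theorem 6 and nearby failures by Lemma 10.

**Theorem 7.** *For every integer $K\ge2$, every $n$-node graph with a source $s$ has a $+(4\log_Kn+2)$ FT-BFS structure with $O(n^{5/4}K^{1/2}\log^{1/4}n)$ edges.*

*Proof.* We may assume that $G$ is connected and $n\ge16$. Let $\beta=2\log_Kn$ and $h=\lceil\sqrt{n\log n}\rceil$, so that $\beta\le h$. Let $T$ be a BFS tree from $s$, with depth function $\mathrm{dep}$. We include $T$ in $H$.

For a tree edge $e$, let $u_e$ be its lower endpoint and let $V_e$ be the set of nodes in the subtree of $u_e$. It suffices to consider tree edges $e$ that are not bridges, and targets in $V_e$.

For such an edge, fix a BFS tree of $G-e$ from $s$, with parent map $p_e$. For $v\in V_e$, follow $p_e$ until it first reaches a node $x_e(v)\notin V_e$. Let $\tau_e(v)\ge1$ be the number of steps taken. Then
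$$\mathrm{dist}_{G-e}(s,v)=\mathrm{dep}(x_e(v))+\tau_e(v).$$

**Landmarks.** Choose a set $S\ni s$ that meets each of the following sets of $h$ nodes:

- for every $v$ with $\tau_e(v)\ge h$, the last $h$ nodes of $V_e$ on the path from $v$ to $x_e(v)$;
- for every $x$ of depth at least $h$, the first $h$ nodes on the path in $T$ from $x$ to $s$.

There are $O(n^2)$ such sets. By random sampling, we can take $|S|=O(n\log n/h)=O(h)$. Add to $H$ the $+\beta$ sourcewise spanner for $S$ given by Theorem 6. Also add the clustering subgraph $H_0$ for $d=\lceil\sqrt{hK}\rceil$.

**Nearby failures.** Call $v\in V_e$ *near* if
$$\tau_e(v)+\mathrm{dep}(v)-\mathrm{dep}(u_e)\le4h.$$
If $v$ is near and $p_e(v)\in V_e$, then $p_e(v)$ is also near. Indeed, $\tau_e$ drops by one and the depth rises by at most one.

Call $v\in V_e\setminus\{u_e\}$ *exposed* if it lies in a cluster whose center is outside $V_e$. The tree path to that center, followed by the edge to $v$, avoids $e$. So
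$$\mathrm{dist}_{H-e}(s,v)\le\mathrm{dep}(v)+2\le\mathrm{dist}_{G-e}(s,v)+2.$$

Apply Lemma 10 to the set $X_e$ of near nodes that are not exposed. Use the parents $p_e$ and the heights $\mathrm{dist}_{G-e}(s,\cdot)$. The node $u_e$, if present, and the unclustered nodes form singleton groups. The remaining nodes are grouped by cluster and height. Add the parent edges of all leaders to $H$.

**Size.** Consider a cluster that contributes one of the remaining nodes for $e$. Its center lies in $V_e$, at most $4h$ levels below $u_e$. So each cluster contributes for at most $4h+1$ edges $e$.

The edges from this center to the contributed nodes have both endpoints in $V_e$, so they differ from $e$. The contributed nodes therefore span at most three heights.

Parent edges of unclustered nodes are already in $H_0$, and the nodes $u_e$ add at most $n$ edges in total. Altogether,
$$|E(H)|=O\big(n\sqrt{hK}+nd+hKn/d\big)=O(n\sqrt{hK}),$$
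which is the claimed size.

**Error.** Fix $e$ and $v\in V_e$. There are three cases.

*Case 1: $v$ is near.* If $v$ is exposed, its error is at most 2. Otherwise, follow its sequence from Lemma 10. This gives a walk in $H-e$ with at most $\beta$ extra steps. The walk ends at a node that is exposed or lies outside $V_e$. The error is at most $\beta+2$.

*Case 2: $v$ is not near and $\tau_e(v)\le h$.* Then $\mathrm{dist}_G(u_e,v)>3h$. There is a landmark $z$ on the tree path from $x_e(v)$ to $s$, within distance $h$ of $x_e(v)$. We have
$$\mathrm{dist}_H(z,v)\le\mathrm{dist}_T(z,x_e(v))+\tau_e(v)+\beta\le3h.$$
So a shortest $z$–$v$ path in $H$ avoids $u_e$, and hence avoids $e$. The tree path from $s$ to $z$ also avoids $e$. Their total length is at most $\mathrm{dist}_{G-e}(s,v)+\beta$.

*Case 3: $\tau_e(v)>h$.* There is a landmark $z\in V_e$ on the $p_e$-path from $v$ with $\tau_e(z)\le h$. By the first two cases, $z$ has error at most $\beta+2$.

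Any $z$–$v$ path through $e$ visits $u_e$. Such a path is no shorter than the walk $z\to u_e\to v$ in $T$, which avoids $e$. Therefore
$$\mathrm{dist}_{H-e}(z,v)=\mathrm{dist}_H(z,v)\le\mathrm{dist}_G(z,v)+\beta.$$
Since $z$ lies on a shortest $s$–$v$ path in $G-e$, the error at $v$ is at most $2\beta+2$. ∎

Taking $K=\lceil n^\varepsilon\rceil$ proves the upper bound in Theorem 4.

### 8.2 The Lower Bound

We glue copies of the obstacle product of [AB17] along their starting nodes. We then let the failed edge select a starting node, using the path gadget of [PP13]. The notation in this subsection is independent of Section 3.

Fix $D\ge3$, let $q$ be large, and set $k=\lceil q^{1/D}\rceil$. As in Lemma 5, choose a set $\Theta\subseteq\{1,\dots,q\}^D$ of at least $q^{D-2}/D$ vectors of equal Euclidean length.

**Outer graph.** There are layers $0,\dots,k+1$, each a copy of $\{1,\dots,2kq\}^{2D}$. The *origins* are the $\sigma=(kq)^{2D}$ nodes of layer 0 whose coordinates are all at most $kq$. For each origin and each $(a,b)\in\Theta^2$, a canonical path crosses the layers by alternately adding $(a,0)$ and $(0,b)$. The outer graph is the union of these paths.

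Two consecutive edges determine a canonical path. Moreover, a canonical path is the only path with $k+1$ edges between its endpoints. To see this, note that if $i$ vectors of $\Theta$ sum to $ia$, then taking inner products with $a$ shows that they all equal $a$.

**Product.** Replace each node in layers $1,\dots,k$ by one *port* for each incident edge. Join an incoming port to an outgoing port by an *inner edge* if some canonical path uses the two corresponding edges consecutively. Replace each outer edge by a path of length $k$. Take $\lceil\sigma/|\Theta|\rceil$ copies of this graph and identify their origins.

Each canonical path now has length $\Lambda=k(k+2)$ and has $k$ inner edges of its own. There are at least $k\sigma^2|\Theta|$ inner edges in total, and $O_D(k^2\sigma^2)$ nodes.

**Lemma 11.** *If at least $k/2$ inner edges of a canonical path are deleted from the product, the distance between its endpoints is at least $\Lambda+k$.*

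*Proof.* By parity, a simple path between the endpoints traverses either exactly $k+1$ subdivided edges or at least $k+3$. In the latter case its length is at least $k(k+3)=\Lambda+k$.

In the former case it follows the canonical outer route, and so it passes between the same pairs of ports. The inner graphs are bipartite, so each deleted inner edge costs at least two extra steps. ∎

**Selecting an origin.** Number the origins $o_1,\dots,o_\sigma$. Add a path $s=w_1,\dots,w_{\sigma+1}$. Join each $w_i$ with $i\le\sigma$ to $o_i$ by a *spoke* of length $2\Lambda(\sigma+1-i)$. The resulting graph $G$ has $n=\Theta_D(k^2\sigma^2)=O_D(q^{4D+5})$ nodes.

**Proof of the lower bound in Theorem 4.** Suppose $H$ keeps at most half of the inner edges. Then some canonical path, say from $o_i$ to $v$, is missing at least $k/2$ of its inner edges. Let $e=w_iw_{i+1}$ and put $a_i=i-1+2\Lambda(\sigma+1-i)$. We have $\mathrm{dist}_{G-e}(s,v)\le a_i+\Lambda$.

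A simple $s$–$v$ path in $H-e$ first reaches the product along a spoke $i'\le i$. If $i'<i$, or if the path later uses another spoke, then its length is at least $a_i+2\Lambda-1\ge a_i+\Lambda+k$. Otherwise, Lemma 11 gives the same bound. So $H$ has error at least $k$.

Any structure with error below $k=\Omega_D\big(n^{1/(D(4D+5))}\big)$ therefore has at least
$$\tfrac12k\sigma^2|\Theta|=\Omega_D\big(q^{5D+2}\big)=\Omega_D\big(n^{(5D+2)/(4D+5)}\big)$$
edges. This exponent tends to $5/4$ as $D$ grows. Choose $D$ large enough for the given $\varepsilon$, and take any positive $\delta<1/(D(4D+5))$. ∎

## References

[AB16] A. Abboud and G. Bodwin. Error amplification for pairwise spanner lower bounds. *SODA*, 2016.

[AB17] A. Abboud and G. Bodwin. The 4/3 additive spanner exponent is tight. *J. ACM* 64(4), 2017.

[Beh46] F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA* 32, 1946.

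[BGPV17] G. Bodwin, F. Grandoni, M. Parter, and V. Vassilevska Williams. Preserving distances in very faulty graphs. *ICALP*, 2017.

[BH22] G. Bodwin and G. Hoppenworth. New additive spanner lower bounds by an unlayered obstacle product. *FOCS*, 2022. arXiv:2207.11832.

[BHVWX24] G. Bodwin, G. Hoppenworth, V. Vassilevska Williams, N. Wein, and Z. Xu. Additive spanner lower bounds with optimal inner graph structure. *ICALP*, 2024.

[BKMP10] S. Baswana, T. Kavitha, K. Mehlhorn, and S. Pettie. Additive spanners and $(\alpha,\beta)$-spanners. *ACM Trans. Algorithms* 7(1), 2010.

[CCTY26] Yanyu Chen, Yu Chen, Z. Tan, and M. Yang. Improved bounds on distance preservers. arXiv:2611.05878, 2026.

[CE06] D. Coppersmith and M. Elkin. Sparse sourcewise and pairwise distance preservers. *SIAM J. Discrete Math.* 20(2), 2006.

[CGK13] M. Cygan, F. Grandoni, and T. Kavitha. On pairwise spanners. *STACS*, 2013.

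[FLN+02] E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld, and A. Samorodnitsky. Monotonicity testing over general poset domains. *STOC*, 2002.

[Kav17] T. Kavitha. New pairwise spanners. *Theory Comput. Syst.* 61(4), 2017.

[KV15] T. Kavitha and N. M. Varma. Small stretch pairwise spanners and approximate $D$-preservers. *SIAM J. Discrete Math.* 29(4), 2015.

[Par14] M. Parter. Bypassing Erdős' girth conjecture: hybrid stretch and sourcewise spanners. *ICALP*, 2014.

[Pet09] S. Pettie. Low distortion spanners. *ACM Trans. Algorithms* 6(1), 2009.

[PP13] M. Parter and D. Peleg. Sparse fault-tolerant BFS trees. *ESA*, 2013.

[PP14] M. Parter and D. Peleg. Fault tolerant approximate BFS structures. *SODA*, 2014.

[RZ12] L. Roditty and U. Zwick. Replacement paths and $k$ simple shortest paths in unweighted directed graphs. *ACM Trans. Algorithms* 8(4), 2012.
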